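\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,centering,scale=0.76]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{eg}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Degree for Kazdan--Warner equations on a toric manifold]{Leray--Schauder degree for Kazdan--Warner equations of Monge--Amp\`ere type on a toric manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In complex dimension $n$ the Kazdan--Warner equation takes the form $(\omega+dd^c\varphi)^n=he^{-\gamma\varphi}\omega^n$. We develop its degree theory on an arbitrary compact toric K\"ahler manifold, for torus-invariant data and for the whole range $\gamma>0$. We show that invariant solutions are a priori bounded unless $\gamma$ lies in a finite set determined by the moment polytope. We then prove a formula of Chen--Lin type: the degree is one minus the Euler characteristic of an explicit simplicial complex on the vertices of the polytope. This gives existence results beyond the $\delta$-invariant. On $\mathbb{P}^n$ it determines exactly the values of $\gamma$ for which every positive invariant $h$ admits an invariant solution.
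\end{abstract}

\maketitle

\section{Introduction}

Kazdan and Warner \cite{KW} reduced the problem of prescribing Gaussian curvature on a closed Riemann surface $\Sigma$ to the equation
\begin{equation}\label{eq:surface}
-\Delta u=he^{u}-c.
\end{equation}
Suppose that $h>0$ and $c>0$, and put $\rho=c\operatorname{Area}(\Sigma)$. For $\rho<8\pi$ one finds a solution by minimization. For larger $\rho$ there are two basic theorems. The first, due to Brezis--Merle \cite{BM}, Li--Shafrir \cite{LS} and Li \cite{Li99}, bounds all solutions when $\rho\notin8\pi\mathbb N$. The second, due to Chen and Lin \cite{CL}, counts them: the Leray--Schauder degree of the associated mean field equation is
\begin{equation}\label{eq:CL}
\binom{k-\chi(\Sigma)}{k}\qquad\text{for } 8k\pi<\rho<8(k+1)\pi .
\end{equation}
Malchiodi \cite{Mal} identified this number as one minus the Euler characteristic of a space of formal barycenters.

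The same two steps have since been carried out in other settings. On a finite graph, where \eqref{eq:surface} was solved by Grigor'yan, Lin and Yang \cite{GLY}, Sun and Wang \cite{SW} proved the a priori bound and computed the Brouwer degree. For $c>0$ their degree depends neither on $c$ nor on the graph. Recent degree computations for $N$-Laplace equations and Toda systems can be found in \cite{ATW,LLWYZ}.

Our subject is the form that \eqref{eq:surface} takes in higher complex dimension. Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, let $h$ be smooth and positive, and write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. The equation is
\begin{equation}\label{eq:MA}
(\omega+dd^c\varphi)^n=he^{-\gamma\varphi}\omega^n,\qquad \omega_\varphi:=\omega+dd^c\varphi>0 .
\end{equation}
For $n=1$ the substitution $u=-\gamma\varphi+\log(4\pi\gamma)$ gives \eqref{eq:surface} with $\rho=4\pi\gamma\int_X\omega$. In general \eqref{eq:MA} is known as the Monge--Amp\`ere mean field equation \cite{Ber,BBMT,DWZ}. It is equivalent to the twisted K\"ahler--Einstein equation $\operatorname{Ric}\omega_\varphi=\gamma\omega_\varphi+\theta$, with no sign condition on the form $\theta$. The following is known.
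\begin{itemize}
\item For $\gamma<0$ there is a unique solution, by the theorem of Aubin \cite{Aub} and Yau \cite{Yau}.
\item If $[\omega]$ is an ample class and $0<\gamma<\delta$, where $\delta$ is the stability threshold of $[\omega]$, there is a solution for every $h$. This was proved by Zhang \cite{Zha}; see also \cite{Ber,DZ}. It is the analog of the range $\rho<8\pi$.
\item On a toric Fano manifold, Wang and Zhu \cite{WZ} solved the K\"ahler--Einstein problem, and C.~Li \cite{Li11,Li12} found where and how the continuity path breaks down. In these works $\theta\geq0$, so that the right-hand side is log-concave in logarithmic coordinates and has a single peak.
\end{itemize}
To our knowledge, no counterpart of the compactness theorem or of \eqref{eq:CL} has been available for $n\geq2$ and $\gamma>\delta$.

We prove both for every toric manifold, within the class of torus-invariant functions. Solutions can now have several peaks. When they blow up, the moment polytope splits into convex cells whose barycenters satisfy a balancing condition, and this is possible for only finitely many $\gamma$. The degree jumps with $\gamma$, as it does on a surface. It is computed, as on a graph, from a finite system with one equation for each vertex, the vertices being those of the polytope. Invariance is essential in the proofs, and we make no claim about non-invariant solutions.

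Section \ref{sec:main} states the results and Section \ref{sec:pre} collects tools from convex analysis. Section \ref{sec:blow} describes blow-up and proves the a priori estimate. The degree is computed in Section \ref{sec:degree} and applied in Section \ref{sec:exist}. We pass to subsequences without relabeling, and $C$ denotes positive constants that do not depend on the solution under consideration.

\section{Settings and main results}\label{sec:main}

From now on $(X,\omega)$ is a compact toric K\"ahler manifold. The word \emph{invariant} refers to the compact torus $(S^1)^n$. The form $\omega$ is invariant, and $h$ always denotes a smooth positive invariant function. On the open orbit $(\mathbb C^*)^n$ we put $x_i=\log\abs{z_i}^2$ and regard invariant functions as functions of $x\in\R^n$. There $\omega=dd^cu_0$ with $u_0$ smooth and convex. The closure of $\nabla u_0(\R^n)$ is the moment polytope
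\[
P=\{p\in\R^n:\ l_F(p):=c_F-\ip{p}{\nu_F}\geq0\ \text{ for all facets }F\},
\]
where $\nu_F\in\mathbb Z^n$ is the primitive outer normal of $F$. Let $V$ be the vertex set of $P$, and let $m$ be Lebesgue measure on $P$, normalized to have mass one.

Each vertex $v$ lies on $n$ facets. Their normals form a basis of $\mathbb Z^n$ and span a cone $\sigma_v$, and these cones tile $\R^n$. For $x\in\sigma_v$ write $x=\sum_Ft_F(x)\nu_F$, with $t_F(x)=0$ when $v\notin F$. The functions $t_F$ are nonnegative, Lipschitz and positively homogeneous on $\R^n$. Set
\[
H(x)=\max_{p\in P}\ip px=\sum_Fc_Ft_F(x),\qquad A(x)=\sum_Ft_F(x).
\]
Then $u_0-H$ is bounded, $A(x)\geq a\abs x$ for some $a>0$, and
\begin{equation}\label{eq:basic}
H(x)-\ip px=\sum_Ft_F(x)\,l_F(p),\qquad \int_{\sigma_v}e^{-rA}\,dx=r^{-n}\quad(r>0).
\end{equation}

Our first result is a compactness theorem.

\begin{theorem}\label{main:apriori}
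There is a finite set $\Gamma\subset(0,\infty)$, determined by $P$, with the following property. If $\gamma\in(0,\infty)\setminus\Gamma$, then all invariant solutions of \eqref{eq:MA} satisfy
\[
\max_X\abs\varphi\leq C .
\]
The constant is uniform when $\gamma$ varies in a compact subset of $(0,\infty)\setminus\Gamma$ and $\log h$ varies in a compact subset of $C^0(X)$. If $[\omega]$ is a rational class, then $\Gamma$ consists of algebraic numbers.
\end{theorem}

The set $\Gamma$ is defined explicitly at the start of Section \ref{sec:blow}.

To define the degree we pass to Legendre transforms. Let
\[
E=\Big\{f\in C^0(P):\int f\,dm=0\Big\},\qquad \norm f=\max_P\abs f,\qquad f^*(x)=\max_{p\in P}\big(\ip px-f(p)\big).
\]
For a probability measure $\mu$ on $\R^n$ with finite moment of order $n+1$, let $\B\mu$ be the unique convex function in $E$ whose gradient pushes $m$ forward to $\mu$ (see Lemma \ref{lem:brenier}). Write the image in $\R^n$ of the measure $he^{\gamma(u_0-H)}\omega^n$ as $e^{\beta-A}dx$. For $f\in E$ put
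\[
\mu_f=\frac{e^{-\gamma(f^*-H)-A+\beta}\,dx}{\int_{\R^n}e^{-\gamma(f^*-H)-A+\beta}\,dx},\qquad \T_{\gamma,\beta}f=\B\mu_f .
\]
We show in Section \ref{sec:pre} that $\T_{\gamma,\beta}:E\to E$ is completely continuous, and that its fixed points correspond bijectively to the invariant solutions of \eqref{eq:MA}. For $\gamma\notin\Gamma$ we may therefore set
\[
d_{h,\gamma}=\deg\big(\mathrm{Id}-\T_{\gamma,\beta},\{\norm f<R\},0\big),\qquad R\text{ large}.
\]
The properties of the degree that we use are in \cite[Chapter 3]{Cha}.

The \emph{corner} of $P$ at a vertex $v$ is
\[
Q_v(\gamma)=\{p\in P:\ l_F(p)\leq1/\gamma\ \text{ for all facets }F\ni v\}.
\]
We define a simplicial complex, which always contains the empty set, by
\[
K_\gamma=\Big\{I\subset V:\ \text{some convex }f\in E\text{ is positive on }\bigcup_{v\in I}Q_v(\gamma)\Big\}.
\]
It increases with $\gamma$, and the condition $I\in K_\gamma$ is open in $\gamma$. Hence there are numbers $\gamma_I$ such that
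\[
K_\gamma=\{I\subset V:\gamma_I<\gamma\}.
\]
For $I\neq\emptyset$ we have $0<\gamma_I<\infty$. Indeed $Q_v(\gamma)=P$ for small $\gamma$, while for large $\gamma$ one can take $f=\mathrm{const}-\min_Fl_F$.

Our second result is the degree formula.

\begin{theorem}\label{main:degree}
For every $\gamma\in(0,\infty)\setminus\Gamma$ and every $h$,
\[
d_{h,\gamma}=\sum_{I\subset V,\ \gamma_I<\gamma}(-1)^{\abs I}=1-\chi(K_\gamma).
\]
\end{theorem}

\begin{rem}\label{rem:delta}
Let $b$ be the barycenter of $P$. Jensen's inequality and the affine functions $l_F(b)-l_F$ show that $\{v\}\in K_\gamma$ if and only if $b\notin Q_v(\gamma)$. So $K_\gamma=\{\emptyset\}$ exactly when $\gamma\leq1/\max_Fl_F(b)$. This number is the $\delta$-invariant \cite[Section 7]{BJ}, which is thus the smallest of the thresholds $\gamma_I$ with $I\ne\emptyset$.
\end{rem}

The formula has the following consequences.

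\begin{cor}\label{main:cor1}
\begin{enumerate}[$(1)$]
\item If $\gamma\in(0,\infty)\setminus\Gamma$ and $\chi(K_\gamma)\neq1$, then \eqref{eq:MA} has an invariant solution for every $h$.
\item If $\chi(K_\gamma)$ jumps at $\gamma_0$, then for every $h$ there are invariant solutions $\varphi_j$, with parameters $\gamma_j\to\gamma_0$, such that $\max_X\abs{\varphi_j}\to\infty$.
\item If $\gamma\geq\gamma_V$, then there is an $h$ for which \eqref{eq:MA} has no invariant solution.
\end{enumerate}
\end{cor}

\begin{cor}\label{main:cor2}
Let $X=\mathbb P^n$, $\omega\in c_1(\mathcal O(1))$ and $\gamma>0$. Put
\[
\gamma^*=\frac{n(n+1)}{n+1-\eta_n},\qquad \eta_n=1+\frac12+\dots+\frac1{n+1}.
\]
Then \eqref{eq:MA} has an invariant solution for every $h$ if and only if $\gamma<\gamma^*$ and $\gamma\neq n+1$. Moreover,
\[
d_{h,\gamma}=\begin{cases}1,&0<\gamma<n+1,\\ (-1)^n,&n+1<\gamma<\gamma^*,\\ 0,&\gamma>\gamma^*,\ \gamma\notin\Gamma.\end{cases}
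\]
\end{cor}

For $n=1$ the two thresholds are $\rho=8\pi$ and $\rho=16\pi$, and the values $1,-1,0$ agree with \eqref{eq:CL} on the sphere. For $n=2$ the thresholds are $\gamma=3$ and $\gamma=36/7$. Example \ref{eg:hexagon} gives a toric surface on which the degree takes the value $-2$.

\section{Preliminaries}\label{sec:pre}

We first justify the fixed point formulation. We then prove a boundedness criterion and three inequalities for convex functions.

\begin{lem}\label{lem:brenier}
The function $\B\mu$ is well defined, and
\begin{equation}\label{eq:morrey}
\norm{\B\mu}_{C^{0,1/(n+1)}(P)}\leq C\Big(\int\abs x^{n+1}d\mu\Big)^{1/(n+1)}.
\end{equation}
If $\mu_j\to\mu$ weakly with bounded moments of order $n+1$, then $\B\mu_j\to\B\mu$ in $E$. If $\mu$ is absolutely continuous and $u=(\B\mu)^*$, then $(\nabla u)_\#\mu=m$, and $\mu(U)=m(\partial u(U))$ for Borel sets $U$.
\end{lem}

\begin{proof}
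By the theorem of Brenier \cite{Bre} and McCann \cite{McC}, there is a convex function $f$ on the interior of $P$ with $(\nabla f)_\#m=\mu$, and it is unique up to a constant. Since $\int\abs{\nabla f}^{n+1}dm=\int\abs x^{n+1}d\mu$, the Poincar\'e and Morrey inequalities give \eqref{eq:morrey}. Uniform convergence of convex functions implies almost everywhere convergence of their gradients. Continuity of $\B$ therefore follows from the Arzel\`a--Ascoli theorem and uniqueness. The last assertions hold because $p\in\partial u(x)$ is equivalent to $x\in\partial f(p)$, and convex functions are differentiable almost everywhere.
\end{proof}

We have $\abs{f^*-g^*}\leq\norm{f-g}$, and in particular $\abs{f^*-H}\leq\norm f$. Hence $(\gamma,\beta,f)\mapsto\T_{\gamma,\beta}f$ is completely continuous, with the supremum norm on $\beta$.

Let $\mathcal C$ be the space of bounded continuous functions $\beta$ on $\R^n$ such that, for every facet $F$,
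\begin{equation}\label{eq:flat}
\max_{0\leq s\leq1}\abs{\beta(x+s\nu_F)-\beta(x)}\to0\qquad\text{as }t_F(x)\to\infty .
\end{equation}

\begin{lem}\label{lem:reduction}
The function $\beta$ of Section \ref{sec:main} belongs to $\mathcal C$. For $\gamma>0$, the relation $u_0+\varphi=f^*+\mathrm{const}$ is a bijection between the invariant solutions $\varphi$ of \eqref{eq:MA} and the fixed points $f$ of $\T_{\gamma,\beta}$.
\end{lem}

\begin{proof}
A vertex $v$ determines a chart $U_v\cong\mathbb C^n$ with coordinates $(w_F)_{F\ni v}$ in which
\[
x=-\sum_{F\ni v}\big(\log\abs{w_F}^2\big)\,\nu_F .
\]
The cone $\sigma_v$ corresponds to the closed unit polydisc, and these polydiscs cover $X$. The function $u_0-\ip vx$ is smooth on $U_v$. The Euclidean volume of $U_v$ has image $\mathrm{const}\cdot\prod_F\abs{w_F}^2dx$, which equals $\mathrm{const}\cdot e^{-A}dx$ on $\sigma_v$. Thus $\beta|_{\sigma_v}$ extends continuously to the closed polydisc. Replacing $x$ by $x+s\nu_F$ changes only $w_F$, and $\abs{w_F}^2=e^{-t_F(x)}$. So \eqref{eq:flat} follows from uniform continuity.

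We use the standard toric dictionary \cite{BB,CGSZ}. The map $\varphi\mapsto u=u_0+\varphi$ identifies bounded invariant $\omega$-plurisubharmonic functions with convex functions $u$ for which $u-H$ is bounded. The measure $\omega_\varphi^n/\int_X\omega^n$ is carried by the open orbit, and its image in $\R^n$ is $m(\partial u(\cdot))$.

Up to the additive constant in $\varphi$, equation \eqref{eq:MA} therefore says that $m(\partial u(\cdot))$ is proportional to $e^{-\gamma(u-H)-A+\beta}dx$. This means that the normalized Legendre transform of $u$ is a fixed point of $\T_{\gamma,\beta}$. The constant is determined by
\begin{equation}\label{eq:mass}
\int_Xhe^{-\gamma\varphi}\omega^n=\int_X\omega^n .
\end{equation}
Conversely, a fixed point gives a bounded weak solution. It is smooth by a theorem of Sz\'ekelyhidi and Tosatti \cite[Theorem 1.1]{ST}: every bounded $\omega$-plurisubharmonic solution of $\omega_\varphi^n=e^{-G(\varphi,z)}\omega^n$, with $G$ smooth, is smooth.
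\end{proof}

For $\gamma\geq0$, $f\in E$ and $v\in V$ define
\[
L_v(f)=\log\int_{\sigma_v}e^{-\gamma(f^*-H)-A}dx,\qquad \mu_{f,v}=e^{-L_v(f)}\,e^{-\gamma(f^*-H)-A}\,\mathbf 1_{\sigma_v}\,dx .
\]
Each $\mu_{f,v}$ is a probability measure. By \eqref{eq:basic}, $\abs{L_v(f)}\leq\gamma\norm f$.

\begin{lem}[Boundedness criterion]\label{lem:bounded}
Let $\gamma_j\geq0$ be bounded. Let $f_j=\B\mu_j$ with $\mu_j\leq C\sum_v\mu_{f_j,v}$, where $\mu_{f_j,v}$ is formed with $\gamma_j$. Then $\norm{f_j}$ is bounded in each of the following cases:
\begin{enumerate}[$(1)$]
\item $\norm{f_j}_{L^1(m)}$ is bounded;
\item the sequence $(\mu_j)$ is tight;
\item $\gamma_j\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
In cases (1) and (2), the subgradients of $f_j$ are uniformly bounded on compact subsets of the interior of $P$. In case (1) this is a standard property of convex functions. In case (2), let $B(p,2r)\subset P$ and $0\neq x\in\partial f_j(p)$. Monotonicity of $\partial f_j$ gives $\abs{\nabla f_j}\geq\abs x/3$ almost everywhere on $B(p+rx/\abs x,r/2)$. Hence $\mu_j\{\abs y\geq\abs x/3\}\geq r^n/C$, and tightness bounds $\abs x$.

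Fix an interior point $p_0$ and put $g_j=f_j-f_j(p_0)$. Then $g_j\geq-C$ on $P$, and $g_j\leq C_\varepsilon$ on $(1-\varepsilon)P+\varepsilon p_0$. Consequently
\[
H(x)-\varepsilon\abs x\diam P-C_\varepsilon\leq g_j^*(x)\leq H(x)+C .
\]
The measure $\mu_{f,v}$ is unchanged when a constant is added to $f$. For small $\varepsilon$ we get $\mu_j\leq Ce^{-a\abs x/2}dx$, and \eqref{eq:morrey} bounds $\norm{f_j}$.

In case (3) we use $\mu_j\leq Ce^{2\gamma_j\norm{f_j}-a\abs x}dx$. It gives
\[
\mu_j\{\abs x>r\}\leq\min\big\{1,\ Ce^{2\gamma_j\norm{f_j}-ar/2}\big\}.
\]
Then \eqref{eq:morrey} yields $\norm{f_j}\leq C(1+\gamma_j\norm{f_j})$, which suffices.
\end{proof}

Write $q_v(f,\gamma)=\min_{Q_v(\gamma)}f$.

\begin{lem}\label{lem:corner}
Let $f\in E$ be convex.
\begin{enumerate}[$(1)$]
\item Suppose $m=\sum_{v\in I}\lambda_vm_v$, where $\lambda_v\geq0$ and $m_v$ is a probability measure with barycenter in $Q_v(\gamma)$. Then $\sum_{v\in I}\lambda_vq_v(f,\gamma)\leq0$. In particular $I\notin K_\gamma$.
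\item If $0<\gamma<\gamma'$, there is $\kappa\in(0,1)$, independent of $f$ and $v$, such that
\[
q_v(f,\gamma)\leq(1-\kappa)\,q_v(f,\gamma')+\kappa\min_Pf .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Jensen's inequality. Part (2) holds because $(1-\kappa)Q_v(\gamma')+\kappa P\subset Q_v(\gamma)$ for small $\kappa$.
\end{proof}

The next lemma plays the role of the improved Moser--Trudinger inequality on surfaces.

\begin{lem}\label{lem:MT}
Let $\emptyset\neq I\subset V$ and $0<\bar\gamma<\gamma_I$. There is $C$ such that, for all $\gamma\in[0,\bar\gamma]$ and all convex $f\in E$,
\[
\min_{v\in I}L_v(f)\leq C-C^{-1}\gamma\norm f_{L^1(m)} .
\]
\end{lem}

\begin{proof}
Fix $\gamma'\in(\bar\gamma,\gamma_I)$. Since $I\notin K_{\gamma_I}$, some $v\in I$ has $q_v(f,\gamma_I)\leq0$. By Lemma \ref{lem:corner}(2) there is $p\in Q_v(\gamma')$ with
\[
f(p)\leq\kappa\min_P f\leq-\tfrac\kappa2\norm f_{L^1(m)}.
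\]
For $x\in\sigma_v$, \eqref{eq:basic} gives
\[
H(x)-f^*(x)\leq H(x)-\ip px+f(p)\leq A(x)/\gamma'+f(p).
\]
Therefore $L_v(f)\leq\gamma f(p)-n\log(1-\bar\gamma/\gamma')$.
\end{proof}

The last lemma uses Pr\'ekopa's theorem \cite{Pre}: if $G(t,x)$ is jointly convex and $\sigma$ is a convex set, then $t\mapsto\log\int_\sigma e^{-G(t,x)}dx$ is concave. Its use for real Monge--Amp\`ere equations goes back to \cite{BB,CK}. Here it is applied to each cone separately.

\begin{lem}\label{lem:weights}
Let $\gamma\geq0$, let $(\lambda_v)_{v\in V}$ be a probability vector, and suppose that $f=\B\big(\sum_v\lambda_v\mu_{f,v}\big)$. Then
\begin{enumerate}[$(1)$]
\item $\sum_v\lambda_vL_v(f)\geq0$;
\item if $\gamma>0$, then $\sum_v\lambda_vq_v(g,\gamma)\leq0$ for every convex $g\in E$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $m_v=(\nabla f^*)_\#\mu_{f,v}$. By Lemma \ref{lem:brenier}, $\sum_v\lambda_vm_v=m$.

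(1) The function $(tf)^*(x)$ is jointly convex in $(t,x)$. So $\psi(t)=\sum_v\lambda_vL_v(tf)$ is concave, and $\psi(0)=0$. Where $f^*$ is differentiable, the $t$-derivative of $(tf)^*(x)=tf^*(x/t)$ at $t=1$ equals $-f(\nabla f^*(x))$. The difference quotients are bounded by $\norm f$. Hence
\[
\psi'(1)=\gamma\sum_v\lambda_v\int f\,dm_v=\gamma\int f\,dm=0 ,
\]
and so $\psi(1)\geq\psi(0)$.

(2) Let $F\ni v$. On $\sigma_v$, the logarithmic derivative of the density of $\mu_{f,v}$ in the direction $\nu_F$ is $\gamma l_F(\nabla f^*)-1$. The density is Lipschitz and decays exponentially. Integrating its derivative along the half-lines $t_F\geq0$ gives $\int(\gamma l_F-1)\,dm_v\leq0$. Thus the barycenter of $m_v$ lies in $Q_v(\gamma)$, and Lemma \ref{lem:corner}(1) applies.
\end{proof}

\section{Blow-up analysis}\label{sec:blow}

Given $\gamma>0$, attach to each $\xi\in\R^n$ the affine function
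\[
\ell_\xi(p)=\ip p\xi-H(\xi)+\frac{A(\xi)}\gamma=\sum_Ft_F(\xi)\Big(\frac1\gamma-l_F(p)\Big).
\]
Let $\xi_1,\dots,\xi_k$ be distinct vectors, not all zero, with $k\leq\abs V$. They divide $P$ into the convex cells
\[
P_i=\{p\in P:\ \ell_{\xi_i}(p)\geq\ell_{\xi_{i'}}(p)\text{ for all }i'\}.
\]
We call $(\xi_1,\dots,\xi_k)$ \emph{$\gamma$-balanced} if every $P_i$ has positive volume and its barycenter $b_i$ satisfies
\begin{equation}\label{eq:balance}
l_F(b_i)=1/\gamma\qquad\text{whenever }t_F(\xi_i)>0 .
\end{equation}
We define $\Gamma$ to be the set of $\gamma>0$ for which a $\gamma$-balanced configuration exists.

The following alternative takes the place of the theorems of Brezis--Merle and Li--Shafrir.

\begin{theorem}\label{thm:alternative}
Let $f_j=\T_{\gamma_j,\beta_j}f_j$, where $\gamma_j\to\gamma>0$ and $\beta_j\to\beta$ uniformly in $\mathcal C$. Along a subsequence, one of the following holds.
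\begin{enumerate}[$(1)$]
\item $\norm{f_j}$ is bounded.
\item There are $R_j\to\infty$ and a $\gamma$-balanced configuration such that the images of $\mu_{f_j}$ under $x\mapsto x/R_j$ converge weakly to $\sum_im(P_i)\delta_{\xi_i}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $u_j=f_j^*$ and write
\[
\mu_j:=\mu_{f_j}=e^{-W_j+\beta_j}dx,\qquad W_j=\gamma_j(u_j-H)+A+\mathrm{const}.
\]
The functions $W_j$ are uniformly Lipschitz. Each of them tends to $+\infty$ at infinity and is convex on every cone $\sigma_v$.

\smallskip
\emph{Step 1. Estimates on one cone.} We apply the argument of Wang and Zhu \cite{WZ} on each cone, omitting the index $j$. Let $M_v=\min_{\sigma_v}W=W(x_v)$, and consider the convex body
\[
\Omega=\{x\in\sigma_v:W(x)\leq M_v+1\}.
\]
Since $x_v+\sigma_v\subset\sigma_v$ and $W$ is Lipschitz, $\Omega$ contains a ball of fixed radius. It follows that $\mu(\sigma_v)\geq e^{-M_v}/C$, so $M_v\geq-C$. It also follows that $\diam\Omega\leq C\abs\Omega$.

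By John's lemma there are a point $x_0$ and a linear map $S$ with
\[
x_0+SB(0,1)\subset\Omega\subset x_0+S\overline{B(0,n)}.
\]
The convex function $y\mapsto W(x_0+Sy)$ has oscillation at most $1$ on $B(0,1)$. So its subgradients on $B(0,\frac12)$ have length at most $2$. Let $\Omega'=x_0+SB(0,\frac12)$. Since $W-\gamma u$ is affine on $\sigma_v$, Lemma \ref{lem:brenier} gives
\[
C^{-1}e^{-M_v}\abs\Omega\leq\mu(\Omega')=m(\partial u(\Omega'))\leq\frac C{\abs{\det S}}\leq\frac C{\abs\Omega}.
\]
Thus $\abs\Omega\leq Ce^{M_v/2}$. For $t\geq1$, convexity gives
\[
\{x\in\sigma_v:W\leq M_v+t\}\subset x_v+t(\Omega-x_v).
\]
In particular $\mu(\sigma_v)\le Ce^{-M_v}\abs\Omega$. We conclude that
\begin{equation}\label{eq:cone}
\begin{gathered}
C^{-1}e^{-M_v}\leq\mu(\sigma_v)\leq Ce^{-M_v/2},\\
W(x)\geq M_v-1+C^{-1}e^{-M_v/2}\abs{x-x_v}\qquad(x\in\sigma_v).
\end{gathered}
\end{equation}

\smallskip
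\emph{Step 2. The peaks.} We may assume that $M_{v,j}$ is bounded for $v$ in a set $V_0$, and tends to $+\infty$ for the other vertices. By \eqref{eq:cone}, $\mu_j(\sigma_v)\to0$ for $v\notin V_0$, so $V_0\neq\emptyset$. For $v\in V_0$,
\[
\mu_j(\sigma_v)\geq C^{-1},\qquad \mu_j\big(\sigma_v\setminus B(x_{v,j},r)\big)\leq Ce^{-r/C}.
\]
Let $R_j=\max_{v\in V_0}\abs{x_{v,j}}$. If $R_j$ is bounded, then $(\mu_j)$ is tight. Since $\mu_j\leq e^{2\sup\abs{\beta_j}}\sum_v\mu_{f_j,v}$, Lemma \ref{lem:bounded} gives alternative (1).

Assume now that $R_j\to\infty$ and that $x_{v,j}/R_j$ converges for each $v\in V_0$. Let $\xi_1,\dots,\xi_k$ be the distinct limits. One of them has length one. Choose $r_j\to\infty$ with $r_j=o(R_j)$, so that each $x_{v,j}$ lies within $r_j/2$ of the corresponding point $R_j\xi_i$. The balls $B_{ij}=B(R_j\xi_i,r_j)$ have disjoint doubles for large $j$, and
\[
\liminf_j\mu_j(B_{ij})>0,\qquad\sum_i\mu_j(B_{ij})\to1 .
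\]
We may assume that $(\nabla u_j)_\#(\mu_j|_{B_{ij}})$ converges weakly to a measure $m_i$. By Lemma \ref{lem:brenier}, $m_i\neq0$ and $\sum_im_i=m$.

\smallskip
\emph{Step 3. The cells.} On every $B_{ij}$ we have $W_j=O(r_j)$. Let $x\in B_{ij}$ and $p=\nabla u_j(x)$, and put $x'=R_j\xi_{i'}$. By convexity,
\[
\ip p{x'-x}\leq u_j(x')-u_j(x)=\Big(H-\frac A{\gamma_j}\Big)(x')-\Big(H-\frac A{\gamma_j}\Big)(x)+O(r_j).
\]
Dividing by $R_j$ gives $\ell_{\xi_{i'}}(p)\leq\ell_{\xi_i}(p)+o(1)$, uniformly in $x$. So $m_i$ is supported in $P_i$. Distinct cells meet in null sets and $\sum_im_i=m$, hence $m_i=m|_{P_i}$. In particular $\mu_j(B_{ij})\to m(P_i)>0$.

\smallskip
\emph{Step 4. The balancing condition.} Suppose $t_F(\xi_i)>0$, and write $\nu=\nu_F$. Then $t_F\to\infty$ uniformly on $2B_{ij}$. On this ball $\partial_\nu H=c_F$ and $\partial_\nu A=1$, so
\[
\partial_\nu W_j=1-\gamma_jl_F(\nabla u_j)\qquad\text{almost everywhere.}
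\]
Let $\bar\beta(x)=\int_0^1\beta(x+s\nu)\,ds$. By \eqref{eq:flat}, both $\bar\beta-\beta_j$ and $\partial_\nu\bar\beta=\beta(\cdot+\nu)-\beta$ tend to zero uniformly on $2B_{ij}$. Take a cutoff $0\le\zeta_j\le1$ supported in $2B_{ij}$, equal to one on $B_{ij}$, with $\abs{\nabla\zeta_j}\leq C/r_j$. The identity
\[
\int_{\R^n}\partial_\nu\big(\zeta_je^{-W_j+\bar\beta}\big)dx=0
\]
then shows that $\int\zeta_j\,\partial_\nu W_j\,d\mu_j\to0$. Since $\mu_j(2B_{ij}\setminus B_{ij})\to0$, Step 3 gives $\int_{P_i}(1-\gamma l_F)\,dm=0$. This is \eqref{eq:balance}, so alternative (2) holds.
\end{proof}

\begin{lem}\label{lem:finite}
The set $\Gamma$ is finite. If all $c_F$ are rational, its elements are algebraic.
\end{lem}

\begin{proof}
Fix $k$ and the sets $\mathcal F_i=\{F:t_F(\xi_i)>0\}$. There are finitely many choices. Use the variables $s=1/\gamma>0$ and $t=(t_{iF})$, where $t_{iF}=t_F(\xi_i)>0$ for $F\in\mathcal F_i$. On the open set where the $\xi_i$ are distinct, consider
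\[
\Psi(t,s)=\int_P\max_i\sum_{F\in\mathcal F_i}t_{iF}\,(s-l_F)\,dm .
\]
Almost everywhere the maximum is attained by a single index. So $\Psi$ is $C^1$, with
\[
\frac{\partial\Psi}{\partial t_{iF}}=\int_{P_i}(s-l_F)\,dm,\qquad\frac{\partial\Psi}{\partial s}=\sum_im(P_i)A(\xi_i).
\]
The balanced configurations form the set $Z$ on which all $m(P_i)>0$ and $\nabla_t\Psi=0$. On $Z$ we have $\Psi=0$, because $\Psi$ is homogeneous of degree one in $t$. We also have $\partial_s\Psi>0$ there, because some $\xi_i$ is nonzero.

The vertices of the cells depend semialgebraically on $(t,s)$. By triangulating the cells, so do their volumes and first moments. Hence $Z$ is semialgebraic, and is therefore a finite union of connected smooth submanifolds \cite[Section 2.9]{BCR}. Along each of them $0=d\Psi=\partial_s\Psi\,ds$, so $s$ is constant. This proves finiteness.

If the $c_F$ are rational, then $\Gamma$ is a finite semialgebraic set defined over $\mathbb Q$, by the Tarski--Seidenberg theorem. Its elements are then algebraic.
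\end{proof}

\begin{proof}[Proof of Theorem \ref{main:apriori}]
By Theorem \ref{thm:alternative}, the fixed points of $\T_{\gamma,\beta}$ are uniformly bounded when $(\gamma,\beta)$ ranges over a compact subset of $((0,\infty)\setminus\Gamma)\times\mathcal C$. The function $\beta$ depends continuously on $(\gamma,\log h)$. So Lemma \ref{lem:reduction} bounds the oscillation of $\varphi$, and \eqref{eq:mass} then bounds $\varphi$. When $[\omega]$ is rational, a translation of $P$ makes all $c_F$ rational. Lemma \ref{lem:finite} now gives the remaining assertions.
\end{proof}

\section{Leray--Schauder degree}\label{sec:degree}

We first treat $\beta=0$. In this case the fixed point equation can be written as
\[
f=\B\Big(\sum_v\lambda_v\mu_{f,v}\Big),\qquad\lambda_v=2e^{L_v(f)-\tau}\quad(v\in V),\qquad\sum_v\lambda_v=1,
\]
with an auxiliary unknown $\tau\in\R$. The middle equations form a system with exponential nonlinearity on the finite set $V$. We reverse the signs of its exponents one vertex at a time. This expresses the degree as an alternating sum over simpler problems.

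Let $I,J\subset V$ be disjoint and let $c\in[0,2]$. We require $c>0$ if $I=J=\emptyset$. For $(f,\tau)\in E\times\R$ put $s_v=L_v(f)-\tau$ and
\[
\lambda_v=\begin{cases}2e^{-s_v},&v\in I,\\ 2e^{s_v},&v\in J,\\ c\,e^{-\abs{s_v}},&v\notin I\cup J.\end{cases}
\]
Define
\[
\Phi^c_{I,J}(f,\tau)=\bigg(f-\B\Big(\frac{\sum_v\lambda_v\mu_{f,v}}{\sum_v\lambda_v}\Big),\ 1-\sum_v\lambda_v\bigg).
\]
By Lemma \ref{lem:brenier}, $\mathrm{Id}-\Phi^c_{I,J}$ is completely continuous, jointly in $(f,\tau)$, $c$ and $\gamma\geq0$.

At a zero of $\Phi^c_{I,J}$ the function $f$ is convex and all $\lambda_v\leq1$. So $s_v>0$ on $I$ and $s_v<0$ on $J$, and in every case
\begin{equation}\label{eq:lambda}
\lambda_v\leq2e^{-\abs{s_v}} .
\end{equation}
Hence $\lambda_v\abs{s_v}\leq1$, and so $\abs{\tau-\sum_v\lambda_vL_v(f)}\leq\abs V$. Together with Lemma \ref{lem:weights}(1), this gives
\begin{equation}\label{eq:tau}
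-\abs V\leq\tau\leq\abs V+\gamma\norm f .
\end{equation}

In the next three lemmas, $\gamma>0$ is fixed and differs from all the numbers $\gamma_S$, $S\subset V$.

\begin{lem}\label{lem:zeros}
The zeros of $\Phi^c_{I,J}$ are bounded, uniformly in $c$.
\end{lem}

\begin{proof}
Let $(f_j,\tau_j)$ be zeros, with parameters $c_j$. We may assume that their weights converge to a probability vector $\lambda$. Let $S$ be its support. Passing to the limit in Lemma \ref{lem:weights}(2), we get $\sum_{v\in S}\lambda_vq_v(g,\gamma)\leq0$ for every convex $g\in E$. Thus $S\notin K_\gamma$. Since $\gamma\neq\gamma_S$, we have $\gamma<\gamma_S$.

For $v\in S$, \eqref{eq:lambda} shows that $L_v(f_j)-\tau_j$ is bounded. By \eqref{eq:tau}, $L_v(f_j)\geq-C$ for all $v\in S$. Lemma \ref{lem:MT} now bounds $\norm{f_j}_{L^1(m)}$. Then Lemma \ref{lem:bounded} bounds $\norm{f_j}$, and \eqref{eq:tau} bounds $\tau_j$.
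\end{proof}

So the degree of $\Phi^c_{I,J}$ on a large ball is defined and does not depend on $c$. We denote it by $D(I,J)$.

\begin{lem}\label{lem:recursion}
If $w\in V\setminus(I\cup J)$, then
\[
D(I,J\cup\{w\})=D(I,J)-D(I\cup\{w\},J).
\]
\end{lem}

\begin{proof}
Take $c=2$. None of the three maps has a zero with $s_w=0$, since there $\lambda_w=2$. On $\{s_w\leq0\}$ the map $\Phi^2_{I,J}$ coincides with $\Phi^2_{I,J\cup\{w\}}$, whose zeros all lie in $\{s_w<0\}$. On $\{s_w\geq0\}$ it coincides with $\Phi^2_{I\cup\{w\},J}$, whose zeros all lie in $\{s_w>0\}$. Additivity and excision give
\[
D(I,J)=D(I,J\cup\{w\})+D(I\cup\{w\},J).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:base}
We have $D(I,\emptyset)=0$ if $I\in K_\gamma$, and $D(I,\emptyset)=-1$ if $I\notin K_\gamma$.
\end{lem}

\begin{proof}
If $I=\emptyset$, take $0<c<1/\abs V$. Then $\sum_v\lambda_v<1$ everywhere, so there are no zeros.

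Let $I\neq\emptyset$ and take $c=0$. If there is a zero, its weights are supported on $I$, and Lemma \ref{lem:weights}(2) shows that $I\notin K_\gamma$. This proves the first assertion.

Suppose $I\notin K_\gamma$, so that $\gamma<\gamma_I$. Consider the maps $\Phi^0_{I,\emptyset}$ with parameter $\gamma'\in[0,\gamma]$. At any zero, \eqref{eq:tau} gives $L_v(f)>\tau\geq-\abs V$ for all $v\in I$. By Lemma \ref{lem:MT}, $\gamma'\norm f_{L^1(m)}\leq C$. Cases (1) and (3) of Lemma \ref{lem:bounded}, together with \eqref{eq:tau}, show that the zeros are bounded uniformly in $\gamma'$.

We may therefore compute the degree at $\gamma'=0$. There $L_v\equiv0$, and $\mu_{f,v}$ does not depend on $f$. The map becomes
\[
(f,\tau)\mapsto\big(f-f_0,\ 1-2\abs Ie^{\tau}\big)
\]
for a fixed $f_0\in E$. Its degree is $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:degree}]
Let $\gamma\notin\Gamma$. By Theorem \ref{thm:alternative}, the fixed points of $\T_{\gamma,t\beta}$ are bounded for $0\leq t\leq1$. So $d_{h,\gamma}$ equals the degree $d(\gamma)$ of $\mathrm{Id}-\T_{\gamma,0}$ on a large ball. By the same theorem, $d$ is locally constant off the finite set $\Gamma$. Also $K_{\gamma'}=K_\gamma$ for $\gamma'$ slightly smaller than $\gamma$. We may therefore assume that $\gamma$ differs from all $\gamma_S$.

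We have
\[
\Phi^2_{\emptyset,V}(f,\tau)=\Big(f-\T_{\gamma,0}f,\ 1-2e^{-\tau}\sum_ve^{L_v(f)}\Big).
\]
Replace $L_v$ by $tL_v$ in the second component, with $0\leq t\leq1$. The zeros remain bounded. At $t=0$ the second component is $1-2\abs Ve^{-\tau}$, which increases with $\tau$. Hence $D(\emptyset,V)=d(\gamma)$.

Apply Lemma \ref{lem:recursion} at each vertex, and then Lemma \ref{lem:base}:
\[
d(\gamma)=\sum_{I\subset V}(-1)^{\abs I}D(I,\emptyset)=-\sum_{I\notin K_\gamma}(-1)^{\abs I}=\sum_{I\in K_\gamma}(-1)^{\abs I}.
\]
The last equality holds because $\sum_{I\subset V}(-1)^{\abs I}=0$.
\end{proof}

\section{Existence results}\label{sec:exist}

We now derive the two corollaries and work out one further example.

\begin{proof}[Proof of Corollary \ref{main:cor1}]
Part (1) follows from Theorem \ref{main:degree} and Lemma \ref{lem:reduction}, since a nonzero degree forces a fixed point. If the conclusion of (2) failed, the fixed points would be uniformly bounded for $\gamma$ near $\gamma_0$. The degree would then be the same on both sides of $\gamma_0$, contrary to Theorem \ref{main:degree}.

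For (3), fix a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $(-\infty,-1]$ and $\zeta=1$ on $[0,\infty)$. For each vertex $v$, use the linear coordinates $x=\sum_{F\ni v}y_F\nu_F$ on all of $\R^n$, and put
\[
g_v(x)=e^{\gamma\ip vx}\prod_{F\ni v}\zeta(y_F)e^{-y_F}.
\]
Recall the charts $U_v$ from the proof of Lemma \ref{lem:reduction}. The measure $g_ve^{-\gamma u_0}dx$ is the image of a smooth nonnegative invariant top-degree form. This form is compactly supported in $U_v$ and positive on the closed unit polydisc. The sum of these forms over $v$ is therefore $h\omega^n$ for a smooth positive invariant $h$.

Suppose that $\varphi$ is an invariant solution for this $h$, and let $u=u_0+\varphi$. Then $m$ is a constant multiple of $\sum_v(\nabla u)_\#(g_ve^{-\gamma u}dx)$. For $F\ni v$, integrate $\partial_{y_F}(g_ve^{-\gamma u})$ over $\R^n$. The result is zero, and the term containing $\zeta'$ is strictly positive. Hence
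\[
\int_{\R^n}\big(\gamma l_F(\nabla u)-1\big)g_ve^{-\gamma u}dx<0 .
\]
So there is $\gamma'>\gamma$ such that, for every $v$, the barycenter of $(\nabla u)_\#(g_ve^{-\gamma u}dx)$ lies in $Q_v(\gamma')$. By Lemma \ref{lem:corner}(1), $V\notin K_{\gamma'}$. Thus $\gamma<\gamma'\leq\gamma_V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main:cor2}]
Here $P$ is the standard simplex, and the functions $l_F$ are its barycentric coordinates $p_0,\dots,p_n$. Let $v_i$ be the vertex where $p_i=1$.

\smallskip
\emph{The complex.} By Remark \ref{rem:delta}, $K_\gamma=\{\emptyset\}$ for $\gamma\leq n+1$. For $\gamma>n+1$, the function $\frac1{n+1}-p_i$ shows that $V\setminus\{v_i\}\in K_\gamma$. So $\gamma_I=n+1$ for every nonempty proper subset $I$.

Next, $\int\max_ip_i\,dm=\eta_n/(n+1)$. To see this, take independent standard exponential variables $e_0,\dots,e_n$. The vector $e/\sum_i e_i$ has law $m$ and is independent of $\sum_i e_i$, and the mean of $\max_ie_i$ is $\eta_n$.

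By symmetry, the barycenter of the cell $\{p_i=\max_rp_r\}$ has
\[
p_r=\frac1n\Big(1-\frac{\eta_n}{n+1}\Big)=\frac1{\gamma^*}\qquad(r\neq i).
\]
Hence $V\notin K_{\gamma^*}$ by Lemma \ref{lem:corner}(1). On $Q_{v_i}(\gamma)$ we have $p_i\geq1-n/\gamma$. So for $\gamma>\gamma^*$ the function $\max_ip_i-\eta_n/(n+1)$ is positive on all corners. Thus $\gamma_V=\gamma^*$.

\smallskip
\emph{The exceptional set.} Let $(\xi_i)$ be $\gamma$-balanced. We claim that $\gamma=n+1$ or $\gamma\geq\gamma^*$. If some facet $F$ has $t_F(\xi_i)>0$ for all $i$, then averaging \eqref{eq:balance} over the cells gives $1/\gamma=1/(n+1)$.

Otherwise, for each vertex $v$ there is an $i$ such that $t_F(\xi_i)=0$ for the facet $F$ opposite to $v$. Then $\ell_{\xi_i}\geq0$ on $Q_v(\gamma)$. So the convex function $f=\max_i\ell_{\xi_i}$ is nonnegative on all corners. It has mean zero by \eqref{eq:balance}, and it is not constant, so $\min_P f<0$. By Lemma \ref{lem:corner}(2), $q_v(f,\gamma')>0$ for all $v$ and all $\gamma'>\gamma$. Hence $\gamma\geq\gamma_V=\gamma^*$, as claimed.

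Theorem \ref{main:degree} now gives the stated values of the degree. Corollary \ref{main:cor1} gives existence for $\gamma\in(0,\gamma^*)\setminus\{n+1\}$, and an $h$ with no invariant solution for $\gamma\geq\gamma^*$.

\smallskip
\emph{The value $\gamma=n+1$.} Here the classical obstruction of Kazdan--Warner type applies. Changing $\omega$ within its class amounts to changing $h$, so we may take $u_0=\log(1+\sum_ie^{x_i})$. The equation becomes
\[
\det D^2u=he^{x_1+\dots+x_n-(n+1)u}.
\]
Integrate the $x_1$-derivative of the right-hand side over $\R^n$. Since
\[
\int_{\R^n}\big(1-(n+1)\partial_1u\big)\det D^2u\,dx=\int_P\big(1-(n+1)p_1\big)dp=0,
\]
we find $\int_{\R^n}\partial_1h\cdot e^{x_1+\dots+x_n-(n+1)u}dx=0$. The function $h=1+\partial_1u_0$ is smooth and positive on $\mathbb P^n$, and $\partial_1h>0$. For this $h$ there is no invariant solution.
\end{proof}

\begin{eg}\label{eg:hexagon}
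Let $X$ be the blow-up of $\mathbb P^2$ at its three fixed points, with $\omega\in c_1(X)$. Here $\delta=1$. For $\gamma\notin\Gamma$,
\[
d_{h,\gamma}=\begin{cases}1,&0<\gamma\leq18/11,\\ -2,&18/11<\gamma\leq9/5,\\ 1,&9/5<\gamma\leq2.\end{cases}
\]
In particular, for all but finitely many $\gamma\in(0,2]$, equation \eqref{eq:MA} is solvable for every $h$.

For $\gamma\leq1$ this follows from Remark \ref{rem:delta}. Let $\gamma>1$ and $s=1-1/\gamma$. We may take all $c_F=1$, so that $A=H$. For convex $f\in E$, Lagrange duality and \eqref{eq:basic} give $q_v(f,\gamma)=\sup_{\sigma_v}(sH-f^*)$. Hence
\[
\max_vq_v(f,\gamma)=\sup_{\R^n}(sH-f^*)=\max_vf(sv).
\]
The families $\{f:q_v(f,\gamma)>0\}$ and $\{f:f(sv)>0\}$ consist of open convex subsets of the cone of convex functions in $E$, and they have the same union. By the nerve theorem \cite[Corollary 4G.3]{Hat}, $K_\gamma$ is homotopy equivalent to the nerve $K'$ of the second family.

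After a linear change of variables, $P$ is the regular hexagon with vertices $(\cos\frac{k\pi}3,\sin\frac{k\pi}3)$. We examine three types of vertex sets. In each case we use Jensen's inequality. We also use that the sum of a convex function over such a set does not increase when the set is shrunk toward the origin, or, for a rectangle, along either axis.
\begin{itemize}
\item The halves $\{\pm p_1\geq0\}$ have barycenters $(\pm\frac7{18},0)$. So antipodal pairs are not in $K'$ for $s\leq\frac7{18}$. For $s>\frac7{18}$, the function $\abs{p_1}-\frac7{18}+Np_2$ with $N$ large shows that any four consecutive vertices form a face.
\item The quadrants have barycenters $(\pm\frac7{18},\pm\frac{2\sqrt3}9)$. So the three rectangles, such as $\{(\pm\frac12,\pm\frac{\sqrt3}2)\}$, are not in $K'$ for $s\leq\frac49$. For $s>\frac49$ they are faces, as the function $\abs{p_2}-\frac{2\sqrt3}9$ shows.
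\item A triple of alternate vertices $v$ divides $P$ into three rhombi with barycenters $v/2$. So these triples are not in $K'$ for $s\leq\frac12$.
\end{itemize}
Three consecutive vertices always form a face, by a linear function. Every subset of $V$ lies in four consecutive vertices, or is a rectangle, or contains a triple of alternate vertices. Counting faces on the three ranges of $s$ gives
\[
1-6+12-6=1,\qquad 1-6+15-18+6=-2,\qquad 1-6+15-18+9=1 .
\]
\end{eg}

\begin{thebibliography}{99}

\bibitem{ATW} M.~Ahmedou, Z.~Tang and H.~Wang. Topological degree for singular $N$-mean field equations. arXiv:2610.20281, 2026.

\bibitem{Aub} T.~Aubin. \'Equations du type Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes. \emph{Bull. Sci. Math.}, 102:63--95, 1978.

\bibitem{Ber} R.~J. Berman. A thermodynamical formalism for Monge--Amp\`ere equations, Moser--Trudinger inequalities and K\"ahler--Einstein metrics. \emph{Adv. Math.}, 248:1254--1297, 2013.

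\bibitem{BBMT} R.~J. Berman and B.~Berndtsson. Moser--Trudinger type inequalities for complex Monge--Amp\`ere operators and Aubin's ``hypoth\`ese fondamentale''. arXiv:1109.1263.

\bibitem{BB} R.~J. Berman and B.~Berndtsson. Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log Fano varieties. \emph{Ann. Fac. Sci. Toulouse Math.}, 22:649--711, 2013.

\bibitem{BJ} H.~Blum and M.~Jonsson. Thresholds, valuations, and K-stability. \emph{Adv. Math.}, 365:107062, 2020.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F. Roy. \emph{Real algebraic geometry}. Springer, Berlin, 1998.

\bibitem{Bre} Y.~Brenier. Polar factorization and monotone rearrangement of vector-valued functions. \emph{Comm. Pure Appl. Math.}, 44:375--417, 1991.

\bibitem{BM} H.~Brezis and F.~Merle. Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions. \emph{Comm. Partial Differential Equations}, 16:1223--1253, 1991.

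\bibitem{Cha} K.-C. Chang. \emph{Methods in nonlinear analysis}. Springer, Berlin, 2005.

\bibitem{CL} C.-C. Chen and C.-S. Lin. Topological degree for a mean field equation on Riemann surfaces. \emph{Comm. Pure Appl. Math.}, 56:1667--1727, 2003.

\bibitem{CGSZ} D.~Coman, V.~Guedj, S.~Sahin and A.~Zeriahi. Toric pluripotential theory. \emph{Ann. Polon. Math.}, 123:215--242, 2019.

\bibitem{CK} D.~Cordero-Erausquin and B.~Klartag. Moment measures. \emph{J. Funct. Anal.}, 268:3834--3866, 2015.

\bibitem{DZ} T.~Darvas and K.~Zhang. Twisted K\"ahler--Einstein metrics in big classes. arXiv:2208.08324.

\bibitem{DWZ} J.~Deng, X.-J. Wang and B.~Zhou. Moser--Trudinger inequalities and the complex Monge--Amp\`ere mean field equation. arXiv:2611.22876, 2026.

\bibitem{GLY} A.~Grigor'yan, Y.~Lin and Y.~Yang. Kazdan--Warner equation on graph. \emph{Calc. Var. Partial Differential Equations}, 55:Art. 92, 2016.

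\bibitem{Hat} A.~Hatcher. \emph{Algebraic topology}. Cambridge University Press, 2002.

\bibitem{KW} J.~L. Kazdan and F.~W. Warner. Curvature functions for compact $2$-manifolds. \emph{Ann. of Math.}, 99:14--47, 1974.

\bibitem{LLWYZ} Y.~Lee, H.~Li, J.~Wei, W.~Yang and L.~Zhang. Degree counting for singular $SU(3)$ Toda systems. arXiv:2611.40595, 2026.

\bibitem{Li11} C.~Li. Greatest lower bounds on Ricci curvature for toric Fano manifolds. \emph{Adv. Math.}, 226:4921--4932, 2011.

\bibitem{Li12} C.~Li. On the limit behavior of metrics in continuity method to K\"ahler--Einstein problem in toric Fano case. arXiv:1012.5229.

\bibitem{Li99} Y.~Y. Li. Harnack type inequality: the method of moving planes. \emph{Comm. Math. Phys.}, 200:421--444, 1999.

\bibitem{LS} Y.~Y. Li and I.~Shafrir. Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two. \emph{Indiana Univ. Math. J.}, 43:1255--1270, 1994.

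\bibitem{Mal} A.~Malchiodi. Morse theory and a scalar field equation on compact surfaces. \emph{Adv. Differential Equations}, 13:1109--1129, 2008.

\bibitem{McC} R.~J. McCann. Existence and uniqueness of monotone measure-preserving maps. \emph{Duke Math. J.}, 80:309--323, 1995.

\bibitem{Pre} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.

\bibitem{SW} L.~Sun and L.~Wang. Brouwer degree for Kazdan--Warner equations on a connected finite graph. arXiv:2104.09881, 2021.

\bibitem{ST} G.~Sz\'ekelyhidi and V.~Tosatti. Regularity of weak solutions of a complex Monge--Amp\`ere equation. \emph{Anal. PDE}, 4:369--378, 2011.

\bibitem{WZ} X.-J. Wang and X.~Zhu. K\"ahler--Ricci solitons on toric manifolds with positive first Chern class. \emph{Adv. Math.}, 188:87--103, 2004.

\bibitem{Yau} S.-T. Yau. On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I. \emph{Comm. Pure Appl. Math.}, 31:339--411, 1978.

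\bibitem{Zha} K.~Zhang. A quantization proof of the uniform Yau--Tian--Donaldson conjecture. arXiv:2102.02438.

\end{thebibliography}

\end{document}
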